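\documentclass[12pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\bm{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ceps}{C_{\eps}}
\newcommand{\Creg}{C_{\mathrm{reg}}}
\newcommand{\Cshrink}{C_{\mathrm{shrink}}}

\begin{document}

\title{Deviation-Based Learning Revisited:\\ Short Proofs of the Regret Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of the two main theorems of Komiyama and Noda on
\emph{deviation-based learning}. A recommender who always names the arm she
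thinks better incurs almost linear regret, whereas one who may also say that she
is undecided incurs bounded regret. We prove the first theorem by following the
history in which every user obeys, and the second by a telescoping sum. The
first proof also strengthens the lower bound to $T/(\log T)^{3/2}$ for $T$
users, and we show that this order is exact.
\end{abstract}

\noindent{\small\textbf{JEL Codes:} C44, D82, D83}

\section{Introduction}

People routinely take advice from software that knows some things better than
they do and other things worse. A navigation app sees today's traffic, while a
resident knows which streets are best avoided. When the resident ignores a
suggested route, the app learns something about the streets. When he takes it,
the app may learn nothing, because he may be deferring to its traffic data.

\citet[hereafter KN]{KN}, to whom this example is due, call such inference
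\emph{deviation-based learning}. In their model, a recommender (she) advises $T$
users (he) in turn. Each user chooses between two arms, and his choice tells her
something about a state that he knows and she does not. KN's main result is a
separation, stated as two theorems. The \emph{straightforward policy}, which
always names the arm that looks better, has expected regret at least
$T/\mathrm{polylog}(T)$. The \emph{ternary policy}, which adds an ``on the
fence'' message, has expected regret bounded independently of
$T$.\footnote{These are KN's Theorems~1 and~4. We use the numbering of the
revised version, whose full title is given in the references.}

In this paper, we prove both theorems in full, in the same model. KN's proofs
pass through eight lemmas and nine intermediate claims. Ours use four short
lemmas, all proved here.

First, we consider the straightforward policy. KN construct an event on which
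the first two users move both ends of the recommender's confidence interval
close to the state, and then bound the probability of any later update. We
instead run the model at state zero. There, every user obeys, and an obedient
choice removes at most half of the interval. The interval also stops moving once
its width is small compared with the reciprocal of the largest context. Its
width therefore has a deterministic lower bound, and all states inside it
generate the same history. This gives regret of order at least
$T/(\log T)^{3/2}$.\footnote{KN's formal argument ends with $T/(\log T)^4$, and
their informal discussion suggests $T/(\log T)^2$.}

Second, we consider the ternary policy. KN estimate how often users deviate,
bound the regret case by case, and sum over epochs. We observe that a rational
user does at least as well as one who mechanically follows the messages, so
deviations need not be analyzed. The expected regret of a round is then at most
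a constant times the expected loss of width in that round, and these losses add
up to at most two.

Section~\ref{sec:literature} discusses earlier work, and
Section~\ref{sec:model} sets out the model. Sections~\ref{sec:binary}
and~\ref{sec:ternary} treat the two policies. Section~\ref{sec:exact}, on which
the main theorems do not depend, shows that the new lower bound is tight.
Section~\ref{sec:conclusion} concludes.

\section{Related Literature}\label{sec:literature}

\paragraph*{Deviation-Based Learning}
The model, the policies, and the economic explanation of the separation belong
to KN, and we know of no proofs of their theorems other than their own. Several
of our ingredients also originate there. Our Lemmas~\ref{lem:lower}
and~\ref{lem:upper} are versions of their Lemmas~2 and~7, with shorter proofs.
Our Lemma~\ref{lem:shrink} merges their Lemmas~5 and~6 and rests on the same
idea. That only a large context can move a narrow interval is the point of their
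Lemma~3. That obedience preserves half of the interval is part of their
Theorem~10, which they use to interpret simulations but not to prove the lower
bound. Our main new step is to apply these last two observations at state zero,
where they yield a pathwise bound.

\paragraph*{Contextual Search}
In contextual search, a learner locates a hidden parameter from one-bit
comparisons. \citet{PS} obtain bounded regret by charging each loss to the
decrease of a geometric potential, which in one dimension is the length of an
interval. \citet{Cosson} charge expected losses to a potential built from the
posterior covariance. We borrow this form of accounting for the ternary policy.
Their bounds do not apply directly, because our recommender cannot choose the
comparison: it is determined by the user's inference from a random message.

\paragraph*{Learning from Observed Behaviors}
Actions that cease to reveal private information are the subject of the herding
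literature \citep{Banerjee,BHW}, and \citet{HMT} quantify the resulting slowdown
for Gaussian signals. Comparing a reference state with states that are hard to
distinguish from it is a standard route to regret lower bounds
\citep[e.g.,][]{LR}. Here the comparison is particularly easy, because the
states compared produce identical observations.

\section{Model}\label{sec:model}

\subsection{Environment}

The state $\theta$ is uniform on $[-1,1]$. The users know it and the recommender
does not. Round $t\in\{1,\dots,T\}$ has a public \emph{context} $x_t$ and a
\emph{dynamic payoff} $z_t$ that only the recommender sees. Both are standard
normal, with density $\phi$ and distribution function $\Phi$, and all these
variables are independent. The two arms pay
\[
r_t(1)=x_t\theta+z_t,\qquad r_t(-1)=0.
\]

Knowing $x_t$ and her past observations, the recommender commits to a signal
function $\mu_t$ and sends the message $a_t=\mu_t(z_t)$. User $t$ sees $\mu_t$
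and $a_t$. His estimate $Z_t$ of $z_t$ is the mean of the standard normal
distribution conditioned on the set $\mu_t^{-1}(a_t)$. He chooses $b_t=1$ if
$x_t\theta+Z_t>0$, and $b_t=-1$ otherwise. The recommender observes $b_t$ but
not the payoff. Null events, such as $x_t=0$, are ignored.

The recommender's posterior at the start of round $t$ is uniform on the
\emph{confidence interval} $I_t$ of states consistent with past choices:
\begin{equation}\label{eq:update}
I_1=[-1,1],\qquad
I_{t+1}=\{\vartheta\in I_t:\ b_t(x_t\vartheta+Z_t)\ge 0\}.
\end{equation}
We write $m_t$ for its midpoint and $w_t$ for its width. Note that
$\theta\in I_t$, $|m_t|\le1$, and $w_{t+1}\le w_t\le2$.

\subsection{Regret}

Regret is the payoff lost relative to the better arm:
\[
\reg(t)\coloneqq\max\{r_t(1),0\}-r_t(b_t),\qquad
\Reg(T)\coloneqq\sum_{t=1}^T\reg(t).
\]
Thus $\reg(t)=|r_t(1)|$ if user $t$ takes the wrong arm, and $\reg(t)=0$
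otherwise. We write $\Ex_t$ for expectation given $\theta$ and
$(x_s,z_s)_{s<t}$. Under $\Ex_t$, the interval $I_t$ is fixed, and $x_t$ and
$z_t$ are independent standard normal variables.

\section{Binary Straightforward Policy}\label{sec:binary}

\subsection{Policy}

The recommender estimates the payoff of arm $1$ by $x_tm_t+z_t$. Under the
\emph{straightforward policy}, she sends $a_t=1$ if this estimate is positive,
and $a_t=-1$ otherwise. The user \emph{obeys} if $b_t=a_t$.

\subsection{Learning}

The message tells the user that $a_t(x_tm_t+z_t)\ge0$. Averaging this inequality
over $z_t$, and using $\int_y^\infty z\phi(z)\,dz=\phi(y)$, we obtain
\begin{equation}\label{eq:mean}
a_t(x_tm_t+Z_t)\ge0
\qquad\text{and}\qquad
a_tZ_t=\frac{\phi(x_tm_t)}{\Phi(a_tx_tm_t)}\ge\phi(x_tm_t)>0.
\end{equation}
The first inequality says that obeying is optimal at state $m_t$, and the second
that it is strictly optimal at state $0$.

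\subsection{Failure}

Our first theorem is KN's Theorem~1, with an explicit polylogarithmic factor.

\begin{thm}[Regret Bound of Straightforward Policy]\label{thm:binary}
There is a universal constant $c>0$ such that, for every $T\ge1$, the
straightforward policy satisfies
\[
\Ex[\Reg(T)]\ge\frac{c\,T}{(\log 4T)^{3/2}}.
\]
\end{thm}

Complete proofs are collected in Appendix~\ref{sec:proofs}. The theorem follows
from two lemmas. The first converts estimation error into regret.

\begin{lem}[Lower Bound on Regret per Round]\label{lem:lower}
There is a universal constant $\Creg>0$ such that the straightforward policy
satisfies $\Ex_t[\reg(t)]\ge\Creg(\theta-m_t)^2$.
\end{lem}

The reason is that the message does not change at the value of $z_t$ where the
better arm changes. Whatever the user does, he is wrong on one side of that
value.

For the second lemma, let $I_t^0$ be the interval obtained by running the model
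with the same draws $(x_s,z_s)_s$ but with the state set to $0$. Its midpoint
and width are $m_t^0$ and $w_t^0$.

\begin{lem}[Obedient History]\label{lem:obedient}
If $M\ge1$ and $|x_s|\le M$ for all $s\le T$, then $w_t^0\ge1/(6M)$ for all
$t\le T$.
\end{lem}

The recommender cannot tell the states inside $I_t^0$ from state $0$. These
states have prior probability of order at least $1/M$, and her mean squared
error on them is of order at least $1/M^2$. By Lemma~\ref{lem:lower}, each round
costs $\Omega(1/M^3)$. Since the largest of $T$ contexts is typically of order
$\sqrt{\log T}$, Theorem~\ref{thm:binary} follows.

\section{Ternary Policy}\label{sec:ternary}

\subsection{Policy}

Given a tolerance $\eps_t$, the \emph{ternary policy} sends
\[
a_t=\begin{cases}
1&\text{if }x_tm_t+z_t>\eps_t,\\
0&\text{if }|x_tm_t+z_t|\le\eps_t,\\
-1&\text{if }x_tm_t+z_t<-\eps_t.
\end{cases}
\]
The message $0$ means that the recommender is on the fence. Setting $\eps_t=0$
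gives back the straightforward policy.

\subsection{Success of Ternary Policy}

Our second theorem is KN's Theorem~4.

\begin{thm}[Regret Bound of Ternary Policy]\label{thm:ternary}
Fix any $\Ceps>0$ and set $\eps_t=\Ceps w_t$. There is a constant
$C_{\mathrm{ter}}$, depending only on $\Ceps$, such that the ternary policy
satisfies $\Ex[\Reg(T)]\le C_{\mathrm{ter}}$ for every $T\ge1$.
\end{thm}

Again there are two lemmas. One bounds the cost of a round from above, and the
other bounds its progress from below.

\begin{lem}[Upper Bound on Regret per Round]\label{lem:upper}
For any tolerance $\eps_t\ge0$ determined by the earlier rounds, the ternary
policy satisfies $\Ex_t[\reg(t)]\le w_t^2+\eps_t^2$.
\end{lem}

\begin{lem}[Expected Shrink]\label{lem:shrink}
If $\eps_t=\Ceps w_t$, there is a constant $\Cshrink>0$, depending only on
$\Ceps$, such that the ternary policy satisfies
$\Ex_t[w_t-w_{t+1}]\ge\Cshrink w_t^2$.
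\end{lem}

Lemma~\ref{lem:upper} holds because even a mechanical user errs only when the
arms are nearly tied. Lemma~\ref{lem:shrink} holds because, with probability of
order $w_t$, an on-the-fence message leads to a cut near the middle of $I_t$.
Both bounds are of order $w_t^2$, so total regret is at most a constant times
the initial width.

\section{Exact Regret Rate of Straightforward Policy}\label{sec:exact}

The proof of Theorem~\ref{thm:binary} discards every history that contains a
deviation. The next theorem shows that this costs only a constant factor.

\begin{thm}[Matching Upper Bound]\label{thm:exact}
There is a universal constant $C$ such that, for every $T\ge1$, the
straightforward policy satisfies
\[
\Ex[\Reg(T)]\le\frac{C\,T}{(\log 4T)^{3/2}}.
\]
\end{thm}

The proof uses the same telescoping sum as Theorem~\ref{thm:ternary}. The cuts
now come from the rare rounds in which the context is large and the message goes
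against the sign of $x_tm_t$.

\section{Concluding Remarks}\label{sec:conclusion}

Both halves of KN's separation can be proved without estimating the probability
that a user deviates. For the lower bound, it is enough to look at a state where
nobody does. For the upper bound, it is enough to know that deviations cannot
hurt a rational user in expectation. The lower-bound argument relies on the
state being one-dimensional, through the fact that a cut retaining the midpoint
retains half of the width. We leave the exact rate in higher dimensions open.

\begin{thebibliography}{9}

\bibitem[Banerjee(1992)]{Banerjee}
Banerjee, A.~V. (1992): ``A Simple Model of Herd Behavior,''
\emph{Quarterly Journal of Economics}, 107, 797--817.

\bibitem[Bikhchandani et~al.(1992)]{BHW}
Bikhchandani, S., D.~Hirshleifer, and I.~Welch (1992): ``A Theory of Fads,
Fashion, Custom, and Cultural Change as Informational Cascades,''
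\emph{Journal of Political Economy}, 100, 992--1026.

\bibitem[Cosson et~al.(2026)]{Cosson}
Cosson, R., F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes~Leme, and M.~Russo (2026):
``Contextual Search and Bilateral Trade with a Trace-Square-Root Potential,''
arXiv:2611.09615.

\bibitem[Hann-Caruthers et~al.(2018)]{HMT}
Hann-Caruthers, W., V.~V. Martynov, and O.~Tamuz (2018): ``The Speed of
Sequential Asymptotic Learning,'' \emph{Journal of Economic Theory}, 173,
383--409.

\bibitem[Komiyama and Noda(2021)]{KN}
Komiyama, J., and S.~Noda (2021): ``Deviation-Based Learning: Training
Recommender Systems Using Informed User Choice,'' arXiv:2109.09816.

\bibitem[Lai and Robbins(1985)]{LR}
Lai, T.~L., and H.~Robbins (1985): ``Asymptotically Efficient Adaptive
Allocation Rules,'' \emph{Advances in Applied Mathematics}, 6, 4--22.

\bibitem[Paes~Leme and Schneider(2018)]{PS}
Paes~Leme, R., and J.~Schneider (2018): ``Contextual Search via Intrinsic
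Volumes,'' arXiv:1804.03195.

\end{thebibliography}

\appendix
\part*{Appendix}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:binary}}

\begin{proof}
Fix the draws $(x_s,z_s)_s$. If $\theta$ is interior to $I_t^0$, then
$I_t=I_t^0$. Indeed, if the two runs have the same interval in a round $s<t$,
they have the same $a_s$ and $Z_s$. Since $\theta$ is interior to $I_{s+1}^0$,
Eq.~\eqref{eq:update} shows that they also have the same choice $b_s$, and hence
the same next interval. As $\theta$ is independent of the draws and has density
$1/2$,
\[
\Ex\bigl[(\theta-m_t)^2\bigm|(x_s,z_s)_s\bigr]
\ge\frac12\int_{I_t^0}(\vartheta-m_t^0)^2\,d\vartheta=\frac{(w_t^0)^3}{24}.
\]
Take $M=\sqrt{2\log 4T}$. Since $\Prob[|x_s|>M]\le2e^{-M^2/2}=1/(2T)$, the
hypothesis of Lemma~\ref{lem:obedient} holds with probability at least $1/2$.
Lemmas~\ref{lem:lower} and~\ref{lem:obedient} now give
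$\Ex[\reg(t)]\ge\Creg/(48(6M)^3)$ for every $t\le T$. Summing over $t$ proves
the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}

\begin{proof}
Condition also on $x_t$, and let $D=|x_t(\theta-m_t)|\le2|x_t|$. The
recommender's estimate is $r_t(1)-x_t(\theta-m_t)$, so the message, and hence
the choice, is the same for all $z_t$ with $|r_t(1)|<D$. That choice is wrong on
one of the two ranges $0<r_t(1)<D$ and $-D<r_t(1)<0$. On both ranges,
$|z_t|\le3|x_t|$. The expected regret is therefore at least
\[
\phi(3x_t)\int_0^D y\,dy=\tfrac12x_t^2\phi(3x_t)\,(\theta-m_t)^2.
\]
Averaging over $x_t$ gives the lemma with
$\Creg=\frac12\Ex[x_1^2\phi(3x_1)]>0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:obedient}}

\begin{proof}
Set $\theta=0$ and drop the superscripts. By Eq.~\eqref{eq:mean}, every user
obeys and the update~\eqref{eq:update} retains $m_t$. Hence $w_{t+1}\ge w_t/2$.

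Suppose that $w_t\le1/(3M)$. Because $0\in I_t$, every $\vartheta\in I_t$,
including $m_t$, satisfies $|x_t\vartheta|\le1/3$. By Eq.~\eqref{eq:mean} again,
\[
a_t(x_t\vartheta+Z_t)\ge\phi(1/3)-1/3>0\qquad\text{for all }\vartheta\in I_t,
\]
as $\phi(1/3)>0.37$. Hence $I_{t+1}=I_t$. The width thus starts at $2$, changes
only while it exceeds $1/(3M)$, and loses at most half at each change. It never
falls below $1/(6M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ternary}}

\begin{proof}
By Lemmas~\ref{lem:upper} and~\ref{lem:shrink}, and because $w_1=2$,
\[
\Ex[\Reg(T)]\le(1+\Ceps^2)\sum_{t=1}^T\Ex[w_t^2]
\le\frac{1+\Ceps^2}{\Cshrink}\sum_{t=1}^T\Ex[w_t-w_{t+1}]
\le\frac{2(1+\Ceps^2)}{\Cshrink}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

\begin{proof}
Condition also on $x_t$. The user's rule maximizes his expected payoff, and so
minimizes his expected regret, among all maps from messages to arms. It
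therefore suffices to consider the rule that takes arm $1$ exactly when $a_t=1$.
This rule follows the sign of $x_tm_t+z_t-\eps_t$, which differs from $r_t(1)$
by at most $D=|x_t|w_t+\eps_t$. It can err only when $|r_t(1)|\le D$. Since
$\phi\le1/2$, its expected regret is at most
\[
\frac12\int_{-D}^D|y|\,dy=\frac{D^2}{2}\le x_t^2w_t^2+\eps_t^2.
\]
Averaging over $x_t$ gives the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shrink}}

\begin{proof}
The update~\eqref{eq:update} cuts $I_t$ at $-Z_t/x_t$. If $a_t=0$, then
$|x_tm_t+Z_t|\le\Ceps w_t$. If also $|x_t|\ge4\Ceps$, the cut is within $w_t/4$
of $m_t$, so $w_t-w_{t+1}\ge w_t/4$ whichever side is kept. Given $x_t$, the
message $0$ is sent when $z_t$ lies in an interval of length $2\Ceps w_t$, on
which $|z_t|\le|x_t|+2\Ceps$. Hence
\[
\Ex_t[w_t-w_{t+1}]\ge\frac{w_t}{4}\cdot2\Ceps w_t\cdot
\Ex\bigl[\Ind\{|x_1|\ge4\Ceps\}\,\phi(|x_1|+2\Ceps)\bigr].
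\]
The last expectation is positive and depends only on $\Ceps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
Put $M=\sqrt{(\log 4T)/13}$, $h=4/M$, and $\delta=\min\{h,h^2/|\theta|\}$. Let
$\sigma_t=-1$ if $m_t\ge0$, and $\sigma_t=1$ otherwise. Given $\theta$ and the
earlier rounds, the event
$\mathcal{E}_t=\{M\le x_t\le2M,\ \sigma_tz_t>2M\}$ has a fixed probability
\[
p\ge M\phi(2M)\cdot M\phi(3M)=\frac{M^2}{4\pi\sqrt T}.
\]

On $\mathcal{E}_t$, the message is $a_t=\sigma_t$. It tells the user that
$Y=\sigma_t(x_tm_t+z_t)=\sigma_tz_t-k$ is positive, where $k=x_t|m_t|$. Under
his belief, $Y$ has density proportional to $e^{-ky-y^2/2}$ on $(0,\infty)$, and
integration by parts shows that $Y(k+Y)$ has mean $1$. The mean of $Y$ itself is
$x_td$, where $d=|m_t+Z_t/x_t|$ is the distance from the cut to $m_t$. Jensen's
inequality gives $x_td\,(k+x_td)\le1$, and so
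\[
d\,(|m_t|+d)\le M^{-2}.
\]
If $d>w_t/4$, it follows that $w_t(|m_t|+w_t)<h^2$. This forces $w_t<\delta$,
because $|m_t|+w_t\ge\max\{w_t,|\theta|\}$.

Consequently, if $w_t\ge\delta$, then on $\mathcal{E}_t$ we have $d\le w_t/4$
and $w_t-w_{t+1}\ge w_t/4\ge w_t^2/8$. In every round, therefore,
\[
w_t^2\le\delta^2+\frac8p\,\Ex_t[w_t-w_{t+1}].
\]
Moreover,
$\Ex[\delta^2]\le\int_0^\infty\min\{h^2,h^4/\vartheta^2\}\,d\vartheta=2h^3$.
Applying Lemma~\ref{lem:upper} with $\eps_t=0$ and summing over $t$, we conclude
that
\[
\Ex[\Reg(T)]\le2h^3T+\frac{16}{p}
\le\frac{128\,T}{M^3}+\frac{64\pi\sqrt T}{M^2}
=O\!\left(\frac{T}{(\log 4T)^{3/2}}\right).\qedhere
\]
\end{proof}

\end{document}
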